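# Li–Yorke chaos at a nonautonomous Hopf bifurcation: a short proof by convex hulls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Núñez and Obaya proved that the attractor of a planar nonautonomous Hopf model is Li–Yorke chaotic in almost every fibre, provided that the Sacker–Sell spectrum is $\{0\}$, the attractor has positive measure, and some fibre is a point. We give a short, self-contained proof that follows one quantity, the volume of the convex hull of a fibre. The only ergodic theory used is Birkhoff's theorem. The proof works in every dimension and gives more: almost every fibre is an explicit convex body, and the whole fibre is scrambled.

## 1. Introduction

### Setting

Let $(t,\omega)\mapsto\omega{\cdot}t$ be a continuous flow on a compact metric space $\Omega$, with an ergodic invariant Borel probability measure $m$. Let $A\colon\Omega\to\mathbb R^{d\times d}$ be continuous and let $\rho>0$. Let $k\colon[0,\infty)\to[0,\infty)$ be a locally Lipschitz function that vanishes exactly on $[0,\rho]$ and tends to $\infty$ at $\infty$. Consider

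$$
y'=A(\omega{\cdot}t)\,y-k(|y|)\,y,\qquad y\in\mathbb R^d. \tag{1}
$$

Write $\varphi(t,\omega,y)$ for the solution with initial value $y$. Write $U(t,\omega)$ for the fundamental matrix of $y'=A(\omega{\cdot}t)y$ with $U(0,\omega)=I$. The closed Euclidean ball of radius $r$ about $0$ is $B_r$, and $\operatorname{vol}$ is Lebesgue measure.

Outside a large ball $B_{r_0}$, solutions satisfy $|y|'\le-|y|$. Hence the skew product $\tau_t(\omega,y)=(\omega{\cdot}t,\varphi(t,\omega,y))$ has the global attractor

$$
\mathcal A=\bigcap_{t\ge0}\tau_t(\Omega\times B_{r_0})
=\{(\omega,y):\varphi(\cdot,\omega,y)\text{ is defined and bounded on }\mathbb R\}.
$$

This set is compact. Its fibres $\mathcal A_\omega=\{y:(\omega,y)\in\mathcal A\}$ contain $0$, and $\varphi(t,\omega,\cdot)$ maps $\mathcal A_\omega$ bijectively onto $\mathcal A_{\omega\cdot t}$ for every real $t$. Put

$$
Z=\{\omega:\mathcal A_\omega=\{0\}\}.
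$$

Two points $y,y'\in\mathcal A_\omega$ form a *Li–Yorke pair* if

$$
0=\liminf_{t\to\infty}|\varphi(t,\omega,y)-\varphi(t,\omega,y')|
<\limsup_{t\to\infty}|\varphi(t,\omega,y)-\varphi(t,\omega,y')| .
$$

A subset of $\mathcal A_\omega$ is *scrambled* if any two distinct points of it form such a pair. The attractor is *Li–Yorke fibre-chaotic in measure* if almost every fibre contains an uncountable scrambled set.

A real number $\mu$ lies outside the *Sacker–Sell spectrum* $\Sigma_A$ if there are constants $C,\delta>0$ and a splitting $\Omega\times\mathbb R^d=F^+\oplus F^-$ into closed $U$-invariant subbundles such that

$$
|e^{-\mu t}U(t,\omega)y|\le Ce^{-\delta|t|}|y|\qquad\text{for }(\omega,y)\in F^\pm,\ \pm t\ge0 .
$$

Finally, for a line $\ell$ through $0$, let $\beta(\omega,\ell)=\max\{|y|:y\in\mathcal A_\omega\cap\ell\}$. Let $\mathcal A_l\subset\mathcal A$ be the closure of the set of $(\omega,y)\in\mathcal A$ such that $y$ lies on a line $\ell$ with

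$$
0<\sup_{t\in\mathbb R}\beta\bigl(\omega{\cdot}t,U(t,\omega)\ell\bigr)\le\rho. \tag{2}
$$

This is the set $\mathcal A_l$ of [6, §6], written in Cartesian rather than polar coordinates. Our $Z$ is called $\Omega^0$ there.

### The known result

The main result of [6] is the following (Theorem 6.8 and Corollary 6.9; we use the arXiv numbering).

**Theorem 1 (Núñez–Obaya).** *Let the base flow be minimal and uniquely ergodic, and let $d=2$, $\rho\in(0,1]$ and $k(r)=\max(r-\rho,0)^2$. Suppose that*

$$
\Sigma_A=\{0\},\qquad (m\times\operatorname{vol})(\mathcal A)>0,\qquad Z\ne\emptyset .
$$

*Then there is an invariant set $\Omega_0$ of full measure such that, for every $\omega\in\Omega_0$, the fibre $(\mathcal A_l)_\omega$ has positive area and is scrambled. In particular, $\mathcal A$ is Li–Yorke fibre-chaotic in measure. Moreover, $\mathcal A_\omega=\{0\}$ on an invariant residual set.*

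The only earlier proof I know is the original one. It has four main stages.

1. A recurrence theorem for zero-mean cocycles yields a measurable primitive of $\operatorname{tr}A$ (Propositions 6.3–6.5).
2. This primitive is used to construct an invariant measure for the projective flow that is equivalent to the product measure (Theorem 6.6).
3. Ergodic decomposition and a scalar argument of Caraballo, Langa and Obaya [3] give (2) in almost every direction (Proposition 6.7).
4. Separation of orbits is proved in two cases, according to whether the traceless part of the system has bounded solutions or is weakly elliptic. The second case uses triangularization over a minimal extension and a decomposition into ergodic 1-sheets (Section 3).

Related results on Li–Yorke chaos are known for scalar ordinary differential equations [2, 3] and scalar parabolic equations [4]. A discrete-time planar model with radial nonlinearity is studied in [1].

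### What is new

We replace all four stages with one volume comparison, which proves the following stronger statement.

**Theorem 2.** *In the setting of (1), with any $d\ge1$, suppose that*

$$
\int_\Omega\operatorname{tr}A\,dm\le0\qquad\text{and}\qquad(m\times\operatorname{vol})(\mathcal A)>0 .
$$

*Then there are an invariant Borel set $\Omega_0$ with $m(\Omega_0)=1$ and a constant $c>0$ such that the following hold for every $\omega\in\Omega_0$.*

**(a)** *The fibre is*
$$
\mathcal A_\omega=\{y:|U(t,\omega)y|\le\rho\text{ for all }t\in\mathbb R\}.
$$
*It is convex and has positive volume, and $\varphi(t,\omega,y)=U(t,\omega)y$ on it.*

**(b)** *For all $y,y'\in\mathcal A_\omega$,*
$$
\limsup_{t\to\infty}|\varphi(t,\omega,y)-\varphi(t,\omega,y')|\ge c\,|y-y'| .
$$

**(c)** *If the base flow is minimal and $Z\neq\emptyset$, then the whole fibre $\mathcal A_\omega$ is scrambled, and $Z$ is an invariant dense $G_\delta$ set.*

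The idea is as follows. The nonlinearity only pulls solutions towards the origin, so the convex hull of a later fibre lies inside the linear image of the convex hull of an earlier one. The linear flow does not expand volume on average, so this inclusion is almost surely an equality. The farthest point of the fibre therefore cannot have been pulled inwards, which means that it lies in $B_\rho$.

Section 2 proves Theorem 2, and Section 3 deduces Theorem 1. Section 4 is not needed for either theorem; it determines exactly the role of the hypothesis $Z\ne\emptyset$. No result from the references is used in the proofs.

Some ingredients are borrowed. The aim of confining the attractor to the region where the equation is linear comes from [3, 6]. The semicontinuity argument in Step 5 is essentially that of [6]. Step 2 uses a standard truncation argument for coboundaries; compare [5].

## 2. Proof of Theorem 2

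The nonlinear term in (1) is a scalar multiple of $y$. An integrating factor therefore gives, wherever the solution is defined,

$$
\varphi(t,\omega,y)=\lambda\,U(t,\omega)y,\qquad
\lambda=\exp\Bigl(-\int_0^tk(|\varphi(s,\omega,y)|)\,ds\Bigr). \tag{3}
$$

For $t\ge0$ we have $0<\lambda\le1$. Define

$$
K_\omega=\operatorname{conv}\mathcal A_\omega,\qquad
v(\omega)=\operatorname{vol}K_\omega,\qquad
R(\omega)=\max_{y\in\mathcal A_\omega}|y| .
$$

Given $\omega$ and $\varepsilon>0$, compactness of $\mathcal A$ gives $\mathcal A_{\omega'}\subset\mathcal A_\omega+B_\varepsilon$ for all $\omega'$ near $\omega$, and hence $K_{\omega'}\subset K_\omega+B_\varepsilon$. Thus the bounded functions $R$ and $v$ are upper semicontinuous, and in particular Borel.

**Step 1: an inclusion.** The set $U(t,\omega)K_\omega$ is convex and contains $0$. For $t\geq 0$ it therefore contains $\varphi(t,\omega,\mathcal A_\omega)=\mathcal A_{\omega\cdot t}$, by (3). Hence

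$$
K_{\omega\cdot t}\subset U(t,\omega)K_\omega
\quad\text{and}\quad
v(\omega{\cdot}t)\le\det U(t,\omega)\;v(\omega)\qquad(t\ge0). \tag{4}
$$

Let $\bar v=\int v\,dm\ge(m\times\operatorname{vol})(\mathcal A)>0$. By Birkhoff's theorem, the invariant Borel set

$$
\Omega_1=\Bigl\{\omega:\lim_{T\to\infty}\frac1T\int_0^Tv(\omega{\cdot}t)\,dt=\bar v\Bigr\}
$$

has full measure. For $\omega\in\Omega_1$ we have

$$
\limsup_{t\to\infty}v(\omega{\cdot}t)\ge\bar v, \tag{5}
$$

and so $v(\omega)>0$ by (4).

**Step 2: the inclusion is almost surely an equality.** By Liouville's formula, the continuous function

$$
g(\omega)=\log\det U(1,\omega)=\int_0^1\operatorname{tr}A(\omega{\cdot}s)\,ds
$$

satisfies $\int g\,dm=\int\operatorname{tr}A\,dm\le0$. For $\omega\in\Omega_1$ and $\varepsilon\ge0$, put

$$
h_\varepsilon(\omega)=\log\bigl(v(\omega{\cdot}1)+\varepsilon\bigr)-\log\bigl(v(\omega)+\varepsilon\bigr).
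$$

By (4), $h_0\le g$ and $h_\varepsilon\le g^+:=\max(g,0)$. For $\varepsilon>0$ the function $\log(v+\varepsilon)$ is bounded, so $\int h_\varepsilon\,dm=0$ by invariance of $m$. Fatou's lemma, applied to $g^+-h_\varepsilon$ as $\varepsilon\to0$, gives $\int h_0\,dm\ge0$.

Since $h_0\le g$ and $\int g\,dm\le0$, it follows that $h_0=g$ almost everywhere. Nested compact convex sets of the same positive volume coincide. Therefore

$$
K_{\omega\cdot1}=U(1,\omega)K_\omega\qquad\text{for almost every }\omega\in\Omega_1. \tag{6}
$$

**Step 3: the farthest point is undamped.** Take $\omega\in\Omega_1$ satisfying (6), and choose $z\in\mathcal A_{\omega\cdot1}$ with $|z|=R(\omega{\cdot}1)>0$. Write $z=\varphi(1,\omega,y)=\lambda U(1,\omega)y$, with $y\in\mathcal A_\omega$ and $\lambda$ as in (3). By (6),

$$
z/\lambda\in K_{\omega\cdot1}\subset B_{|z|},
$$

so $\lambda=1$. The continuous nonnegative integrand in (3) thus vanishes on $[0,1]$. In particular $k(|z|)=0$, that is, $R(\omega{\cdot}1)\le\rho$.

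By invariance of $m$, almost every $\omega$ satisfies $R(\omega{\cdot}t)\le\rho$ for all rational $t$. By continuity of the solutions starting in $\mathcal A_\omega$, this is equivalent to the same bound for all real $t$. Hence

$$
\Omega_0=\{\omega\in\Omega_1:R(\omega{\cdot}t)\le\rho\text{ for all }t\in\mathbb R\}
$$

is an invariant Borel set of full measure.

Fix $\omega\in\Omega_0$ from now on. Solutions starting in $\mathcal A_\omega$ stay in $B_\rho$ for all time, so they solve the linear equation. Conversely, a solution of the linear equation that stays in $B_\rho$ for all time is a bounded solution of (1), so it starts in $\mathcal A_\omega$. This gives the formula in (a). In particular $\mathcal A_\omega$ is convex, so its volume is $v(\omega)>0$. This proves (a).

**Step 4: orbits separate.** Let $t\ge0$, and let $s$ be the smallest singular value of $U(t,\omega)$. By (4) and Step 3,

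$$
K_{\omega\cdot t}\subset B_\rho\cap U(t,\omega)B_\rho .
$$

In orthonormal coordinates along the axes of the ellipsoid $U(t,\omega)B_\rho$, this set lies in a box with one side $2\rho s$ and all other sides $2\rho$. So $v(\omega{\cdot}t)\le(2\rho)^ds$, and

$$
|U(t,\omega)(y-y')|\ge(2\rho)^{-d}\,v(\omega{\cdot}t)\,|y-y'| .
$$

Now (a) and (5) give (b), with $c=(2\rho)^{-d}\bar v$.

**Step 5: orbits approach each other.** Suppose that the base is minimal and $\omega_*\in Z$. Choose $t_n\to\infty$ with $\omega{\cdot}t_n\to\omega_*$. Since $R$ is upper semicontinuous and $R(\omega_*)=0$, all $y,y'\in\mathcal A_\omega$ satisfy

$$
|\varphi(t_n,\omega,y)-\varphi(t_n,\omega,y')|\le2R(\omega{\cdot}t_n)\to0 .
$$

Together with (b), this shows that $\mathcal A_\omega$ is scrambled. Finally, $Z=\bigcap_{j\ge1}\{R<1/j\}$ is a $G_\delta$ set. It is invariant and nonempty, hence dense by minimality. This proves (c). ∎

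## 3. Deduction of Theorem 1

Two things remain to be checked: the trace condition, and the identification of $(\mathcal A_l)_\omega$.

**The trace condition.** This is standard, but we include the argument. Let $\gamma$ be the infimum of the numbers $\mu$ for which $e^{-\mu t}\|U(t,\omega)\|$ is bounded on $[0,\infty)\times\Omega$. It is finite because $A$ is bounded.

Suppose that $\gamma\notin\Sigma_A$, and take the corresponding $F^\pm$, $C$ and $\delta$. A nonzero vector in $F^-$ would satisfy $|U(t,\omega)y|\ge C^{-1}e^{(\gamma+\delta)t}|y|$ for $t\ge0$, contrary to the definition of $\gamma$. So $F^+$ is the whole bundle. But then $\|U(t,\omega)\|\le Ce^{(\gamma-\delta)t}$ for $t\geq 0$, again contrary to the definition of $\gamma$.

Thus $\gamma\in\Sigma_A=\{0\}$. For each $\varepsilon>0$ we therefore have $\|U(t,\omega)\|\le C_\varepsilon e^{\varepsilon t}$ for $t\ge0$, and so

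$$
t\int\operatorname{tr}A\,dm=\int\log\det U(t,\omega)\,dm\le d\,(\log C_\varepsilon+\varepsilon t).
$$

Dividing by $t$, and letting $t\to\infty$ and then $\varepsilon\to0$, gives $\int\operatorname{tr}A\,dm\le0$. Hence Theorem 2 applies.

**The set $\mathcal A_l$.** Let $\omega\in\Omega_0$. By (a), $\mathcal A_\omega$ is convex, symmetric and of positive volume, so it contains a ball about $0$. Also $R(\omega{\cdot}t)\le\rho$ for all $t$. Hence every line $\ell$ satisfies (2), and

$$
(\mathcal A_l)_\omega=\mathcal A_\omega .
$$

All assertions of Theorem 1 now follow from Theorem 2(a) and (c). ∎

## 4. Complement: the role of the hypothesis $Z\neq\emptyset$

Call a fibre *flat* if it lies in a proper linear subspace of $\mathbb R^d$.

**Proposition 3.** *Assume the hypotheses of Theorem 2, let the base be minimal, and let $\omega\in\Omega_0$.*

1. *If some fibre of $\mathcal A$ is flat, then $\mathcal A_\omega$ contains a scrambled segment of positive length.*
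2. *If no fibre is flat, then $\mathcal A_\omega$ contains no Li–Yorke pair.*
3. *The whole fibre $\mathcal A_\omega$ is scrambled if and only if $Z\ne\emptyset$.*

*In particular, $\mathcal A$ is Li–Yorke fibre-chaotic in measure if and only if some fibre is flat.*

*Proof of 1.* By Theorem 2(a), $\mathcal A_\omega$ contains a ball about $0$, and hence the matrices $U(t,\omega)$, $t\in\mathbb R$, are bounded. Let $\mathcal A_{\omega_*}$ be flat. Choose $t_n\to\infty$ such that $\omega{\cdot}t_n\to\omega_*$ and $U(t_n,\omega)$ converges to a matrix $L$. Since $\mathcal A$ is closed, $L\mathcal A_\omega\subset\mathcal A_{\omega_*}$, so $L$ is singular.

Thus $\mathcal A_\omega\cap\ker L$ contains a segment of positive length. All solutions starting in it tend to $0$ along $t_n$, so it is scrambled by Theorem 2(b).

*Proof of 2.* For $\xi\in\Omega$, put $M(\xi)=\sup_{t\le0}\|U(t,\xi)\|$. By (3), $|U(t,\xi)y|\le|\varphi(t,\xi,y)|$ for $t\le0$ and $y\in\mathcal A_\xi$. So $M(\xi)<\infty$ whenever $\mathcal A_\xi$ is not flat.

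If no fibre is flat, the closed sets $\{M\le N\}$, $N\geq1$ an integer, cover $\Omega$. By Baire's theorem, one of them contains a nonempty open set $V$. By minimality and compactness, there is $T$ such that every backward orbit meets $V$ within time $T$. The cocycle identity then gives $M\le M_0:=N\exp(T\max\|A\|)$ on all of $\Omega$. Consequently, for $t\ge0$ and $w\in\mathbb R^d$,

$$
|w|=|U(-t,\omega{\cdot}t)\,U(t,\omega)w|\le M_0\,|U(t,\omega)w| .
$$

By Theorem 2(a), this excludes Li–Yorke pairs in $\mathcal A_\omega$.

*Proof of 3.* One implication is Theorem 2(c). For the other, suppose that $\mathcal A_\omega$ is scrambled. Every minimal subset of $\mathcal A$ projects onto $\Omega$, so it contains a point $(\omega,y)$. Since $\liminf_{t\to\infty}|\varphi(t,\omega,y)|=0$, this minimal set meets the zero section $\Omega\times\{0\}$ and hence equals it. Taking coordinate projections, we see that the zero section is also the only minimal set of the product flow on

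$$
\{(\xi,y_1,\dots,y_d):y_1,\dots,y_d\in\mathcal A_\xi\}.
$$

Choose a basis $y_1,\dots,y_d$ of $\mathbb R^d$ inside $\mathcal A_\omega$. The omega-limit set of $(\omega,y_1,\dots,y_d)$ contains a minimal set, so it contains the zero section. Thus for every $\xi\in\Omega$ there are $t_n\to\infty$ with $\omega{\cdot}t_n\to\xi$ and $U(t_n,\omega)\to0$. By Theorem 2(a), $R(\omega{\cdot}t_n)\le\rho\|U(t_n,\omega)\|\to0$. Each open set $\{R<1/j\}$ is therefore dense, and $Z\ne\emptyset$ by Baire's theorem. ∎
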